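\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\eps}{\varepsilon}

\title{The backbone exponent from commuting SLE explorations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Nolin, Qian, Sun and Zhuang for the backbone exponent of critical site percolation on the triangular lattice. The exponent is encoded by a function of one variable, a conformal radius moment for a single chordal $\SLE_6$. This function is a sum of two terms, each a martingale observable for the curve drawn from one of its two ends. Dub\'edat's commutation relation then yields a fourth-order ordinary differential equation, and the formula for the exponent expresses the orthogonality of two Legendre functions. The proof includes the passage from the lattice. It uses no quantum gravity, and no partial differential equation has to be solved.
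\end{abstract}

\section{Introduction}

Color the sites of the triangular lattice black or white, independently and with equal probabilities. Smirnov \cite{Sm01} proved that this critical model is conformally invariant, and its interfaces converge to $\SLE_6$. The one-arm exponent \cite{LSW02} and the polychromatic arm exponents \cite{SW01} followed quickly, because each is an eigenvalue of a differential operator in one variable.

The exponent for two disjoint arms of the same color, called the backbone exponent, resisted for twenty years. Lawler, Schramm and Werner \cite[Appendix B]{LSW02} described it by an eigenvalue problem in two variables. Nolin, Qian, Sun and Zhuang \cite{NQSZ23} determined it by another route, through Liouville quantum gravity and Liouville conformal field theory. Recently, Miller and Werner \cite{MW26} exhibited the two-variable eigenfunction and outlined a second proof based on it. We show here that one variable suffices for this exponent too, provided that one allows an equation of order four.

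\subsection{Main result on the backbone exponent}

Let $\pi_{BB}(0,n)$ be the probability that two disjoint black paths join neighbors of the origin to distance $n$. The backbone exponent is
\[
\xi=-\lim_{n\to\infty}\frac{\log\pi_{BB}(0,n)}{\log n}.
\]
The limit exists \cite{BN11}, and $0<\xi<\infty$ by the Russo--Seymour--Welsh (RSW) estimates.

\begin{theorem}[Nolin, Qian, Sun and Zhuang]\label{thm:main}
The exponent $\xi$ is the only solution in $(\frac14,\frac23)$ of
\begin{equation}\label{eq:main}
\frac{\sqrt{36\xi+3}}{4}+\sin\Big(\frac{2\pi\sqrt{12\xi+1}}{3}\Big)=0.
\end{equation}
\end{theorem}

\subsection{The backbone exponent in terms of one SLE curve}\label{subsec:intro-sle}

Write $\CR(\Omega)$ for the conformal radius of a simply connected domain $\Omega$ seen from $0$. For $t\in(0,\pi)$, let $\eta$ be a chordal $\SLE_6$ in the unit disk $\bbD$ between $e^{it}$ and $e^{-it}$, and let $I=\{e^{i\theta}:t<\theta<2\pi-t\}$. Let $D$ be the component of $\bbD\setminus\eta$ containing $0$, and let $J$ be the set of points of $I$ that can be joined to $0$ in $\overline\bbD\setminus\eta$. For $\lambda\ge0$, put
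\[
W_\lambda(t)=\bbE\big[\CR(D)^\lambda;\ J\neq\emptyset\big].
\]
In percolation terms, $I$ is black and the rest of the circle is white. Then $J\neq\emptyset$ says that a black circuit around $0$ runs along a piece of $I$. Its two halves are the two arms.

\begin{theorem}\label{thm:reduction}
There are a random variable $R\in(0,1]$ and constants $c,C>0$ such that
\[
\bbE[R^\lambda]=\lim_{t\to0}\frac{1-W_0(t)}{1-W_\lambda(t)}\quad(\lambda\ge0),
\qquad
c\,r^\xi\le\bbP(R\le r)\le C\,r^\xi\quad(0<r<1).
\]
\end{theorem}

The limit is given by the next result. With $\rho^2=1-12\lambda$, define the entire function
\[
N(\lambda)=\frac{\chi(\rho)}{\rho\,(4-\rho^2)},\qquad\text{where}\quad
\chi(\rho)=\sin\frac{2\pi\rho}{3}+\frac{\sqrt3}{4}\rho .
\]

\begin{theorem}\label{thm:expansion}
There is an entire function $M$, without zeros in $[0,\infty)$, such that for every $\lambda\ge0$,
\[
W_\lambda(t)=1-\frac{N(\lambda)}{M(\lambda)}\,t^{1/3}+O(t^2)\qquad\text{as }t\to0.
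\]
\end{theorem}

We never need to evaluate $M$, as the following deduction shows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two theorems give
\[
M(0)\,N(\lambda)\,\bbE[R^\lambda]=N(0)\,M(\lambda)
\]
for $\lambda\ge0$. By the tail bounds, $\bbE[R^\lambda]$ is analytic for $\operatorname{Re}\lambda>-\xi$ and tends to infinity as $\lambda\downarrow-\xi$. The identity extends to this half-plane, and its right side stays bounded as $\lambda\downarrow-\xi$. Hence $N(-\xi)=0$.

The function $\chi$ is positive on $[1,\frac32]$ and on $[3,\infty)$, and strictly convex on $[\frac32,3]$. Also $\chi(2)=0$ and $\chi'(2)=\frac{\sqrt3}4-\frac\pi3<0$. So its zeros in $[1,\infty)$ are a simple zero at $2$, which cancels in $N$, and one point of $(2,3)$. That point must be $\sqrt{12\xi+1}$, which is the assertion.
\end{proof}

\subsection{Exact solvability via commutation}

Call the endpoints of $I$ $x$ and $y$, and choose a point $z$ between them. Split $W_\lambda=F+G$ according to whether or not $J$ meets $(x,z]$. The term $F$ is a martingale observable when $\eta$ is drawn from $y$, and $G$ is one when $\eta$ is drawn from $x$. Thus $L_yF=0$ and $L_xG=0$, where $L_x$ and $L_y$ are the two generators. They satisfy $(L_y-V)L_x=(L_x-V)L_y$ with $V=1/\sin^2t$. Therefore
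\begin{equation}\label{eq:idea}
(L_y-V)L_xW_\lambda=(L_y-V)L_xF=(L_x-V)L_yF=0 .
\end{equation}
Since $W_\lambda$ does not depend on $z$, this is an ordinary differential equation, and $F$ and $G$ never have to be computed. The equation is a product of two Legendre equations, so variation of constants solves it.

We prove Theorem~\ref{thm:reduction} in Section~\ref{sec:perc}, derive the equation in Section~\ref{sec:ode}, and solve it in Section~\ref{sec:solve}.

\subsection{Outlook and perspectives}

\subsubsection{Related work}
\begin{itemize}
\item The idea of multiplying independent conformal radii up to a killing time, and of finding $\xi$ as a pole of the resulting moment, comes from \cite{NQSZ23}. There the factors are indexed by a Poisson process of SLE bubbles. We use finitely many chordal curves instead. Choosing their endpoints at random makes the comparison with two-arm events a union bound. The paper \cite{NQSZ23} also proves a continuum formula for all $\kappa\in(4,8)$, which we do not treat.

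\item The closest work is \cite{MW26}. It starts from the process of \cite{LSW02}, which moves in a triangle with reflection, resetting and killing, and whose generator is our $L_x$. The eigenfunction, found with the help of AI, is given as an iterated integral involving a hypergeometric function. The authors estimate that deriving the boundary value problem and checking this solution take 10 to 15 pages, and they leave lattice convergence aside. As in the present paper, the exponent appears as the zero of the coefficient of a power $1/3$, and the integral \eqref{eq:Q} enters the last step. The identity \eqref{eq:idea} replaces the boundary value problem, the eigenfunction and its verification. We have not found it in the literature.

\item The commutation relation is due to Dub\'edat \cite{Du07}. The use of six-arm estimates in Lemma~\ref{lem:conv} follows \cite{CN06,BN11,NQSZ23}. No result of \cite{NQSZ23} or \cite{MW26} is used below.
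\end{itemize}

\subsubsection{An open question}
Cai \cite{Cai26} has characterized the monochromatic exponents for three or more arms through integral operators, using quantum gravity. We do not know whether an elimination like \eqref{eq:idea} applies to them.

\section{The backbone exponent and chordal \texorpdfstring{$\SLE_6$}{SLE(6)}}\label{sec:perc}

This section proves Theorem~\ref{thm:reduction}. Theorem~\ref{thm:expansion} is used as an input in Section~\ref{subsec:chain} only.

\subsection{Preliminaries on percolation and SLE}

Let $B_r$ be the disk of radius $r$ centered at $0$, and let $\pi_{BB}(r,r')$ be the probability of two disjoint black crossings of $B_{r'}\setminus B_r$. A \emph{circuit} is a simple cycle of the lattice, viewed as a polygon. Suppose that the sites of a circuit are split into a white arc and a black arc. The \emph{exploration path} is the interface inside the circuit that joins the two places where the color changes.

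Besides the RSW, Harris and van den Berg--Kesten (BK) inequalities, we use the following standard facts.

\begin{enumerate}
\item[(P1)] \emph{Quasi-multiplicativity} \cite{No08,BN11}. Up to universal constant factors,
$\pi_{BB}(r_1,r_3)$ equals $\pi_{BB}(r_1,r_2)\,\pi_{BB}(r_2,r_3)$ whenever $r_1\ge0$, $r_2\ge\max(2r_1,2)$ and $r_3\ge2r_2$.

\item[(P2)] \emph{Six arms} \cite{SW01,No08}. For some $\beta>0$ and all $r'>r\ge10$, the probability that $B_{r'}\setminus B_r$ has six disjoint monochromatic crossings, not all of the same color, is $O((r/r')^{2+\beta})$.

\item[(P3)] \emph{Cardy's formula} \cite{Sm01}. The probability of a black crossing between two boundary arcs of a Jordan domain has a conformally invariant scaling limit. This limit is $O(s^{1/3})$ as the cross-ratio $s$ of the endpoints tends to $0$.

\item[(P4)] \emph{Convergence to $\SLE_6$.} Let $\cC_n\subset B_{2n}$ be circuits with interiors $\Omega_n\ni0$ such that $\inf_n\CR(\Omega_n)/n>0$. Let $\phi_n:\Omega_n\to\bbD$ be conformal with $\phi_n(0)=0$. Color the sites $v\in\cC_n$ with $|\arg\phi_n(v)|\le t$ white and the other sites of $\cC_n$ black, and let $\eta_n$ be the exploration path. Then $\phi_n(\eta_n)$ converges in law to $\eta$, for the uniform distance modulo reparametrization.

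This is the theorem of Smirnov and Camia--Newman \cite{Sm01,CN07}, in its form for arbitrary lattice domains. For that form, tightness and the Loewner description are in \cite[Theorem 1.5, Corollary 1.7 and Section 4]{KS17}, and Cardy's formula, which identifies the limit, is in \cite{KhS21}. See also \cite{BD13}.

\item[(P5)] \emph{Properties of $\SLE_6$.} The curve $\eta$ is continuous, and it almost surely misses any given point other than its endpoints \cite{RS05}. It has no double point on $\partial\bbD$, by the half-plane three-arm bound \cite[Appendix A]{LSW02}. It is reversible, by (P4). Until it separates $0$ from its target, it is a time-changed radial $\SLE_6$ \cite[Theorem 4.1]{LSW01}.
\end{enumerate}

Applying (P1) along the scales $n_0r^{-j}$, $j\ge0$, with $n_0$ large, and comparing with the definition of $\xi$, we get for $0<r\le\frac12$
\begin{equation}\label{eq:qm}
\liminf_{n\to\infty}\pi_{BB}(rn,n)\le Cr^\xi,\qquad
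\limsup_{n\to\infty}\pi_{BB}(rn,n)\ge cr^\xi .
\end{equation}

\subsection{One exploration step}

Let $\cC$ be a circuit with interior $\Omega\ni0$, and split its sites into two nonempty arcs $\cA$ and $\cI$. Recolor $\cA$ white and $\cI$ black, and let $K$ be the white cluster of $\cA$ in $\overline\Omega$. A lattice triangle in $\overline\Omega$ is \emph{free} if it has no vertex in $K$.

Suppose that the six triangles at $0$ are free. Take all triangles that can be reached from them by crossing edges between free triangles, and let $\Omega'$ be the interior of their union. The step is \emph{good} if $\Omega'$ is defined and $\partial\Omega'$ contains an edge of $\cC$. Both ends of such an edge lie in $\cI$.

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item[(a)] If $\Omega'$ is defined, then $\cC'=\partial\Omega'$ is a circuit. Each edge of $\cC'$ that is not an edge of $\cC$ forms a triangle with a site of $K$. The sites of $\cC'\setminus\cC$ are black, and $\Omega'$ is disjoint from the exploration path.
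\item[(b)] Given $K$, the colors in $\Omega'$ are independent and uniform.
\item[(c)] If two disjoint black paths in $\overline\Omega$ join $\cI$ to a black circuit $\Gamma\subset\Omega$ surrounding $0$, then the step is good.
\end{enumerate}
\end{lemma}

\begin{proof}
A triangle of $\overline\Omega$ that borders $\Omega'$ from outside is not free, so its third vertex is in $K$. The other two vertices are adjacent to $K$ but not in $K$, hence black. A hole or a pinch point of $\Omega'$ would enclose a site of $K$ and separate it from $\cA$, which is impossible. So $\cC'$ is a circuit. Every triangle visited by the exploration path has a vertex in $K$. This proves (a).

The set $K$ is determined by the colors of its sites and their neighbors, none of which lies in $\Omega'$. This proves (b).

In (c), shorten the paths so that they meet $\Gamma$ and $\cC$ only at their ends. Together with the subarc of $\cI$ between them and one of the two arcs of $\Gamma$, they form a circuit around $0$. This circuit avoids $K$, so all the triangles inside it are free, and it contains an edge of $\cC$.
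\end{proof}

\begin{lemma}\label{lem:conv}
In the setting of (P4), let $X_n=\CR(\Omega_n')/\CR(\Omega_n)$ if the step is good, and $X_n=0$ otherwise. Let $X=\CR(D)\mathbf 1_{\{J\ne\emptyset\}}$. Then $(X_n,\mathbf 1_{\{X_n>0\}})$ converges in law to $(X,\mathbf 1_{\{X>0\}})$.
\end{lemma}

\begin{proof}
Couple the configurations so that $\phi_n(\eta_n)\to\eta$ uniformly, almost surely. By the Beurling estimate, the images under $\phi_n$ of the lattice triangles have diameters tending to $0$ uniformly. The path $\eta_n$ cuts $\Omega_n$ into an $\cA$-side, which contains $K$, and an $\cI$-side. There are three cases.

\emph{Case 1: $J\ne\emptyset$.} Take a path from $0$ to $I$ that avoids $\eta$. For large $n$, the triangles whose images meet a small neighborhood of this path lie entirely on the $\cI$-side. They are therefore free, and the step is good. For the same reason, $\phi_n(\Omega_n')$ eventually contains any given compact subset of $D$. It also avoids $\phi_n(\eta_n)$. By Carath\'eodory's kernel theorem, $X_n\to\CR(D)$.

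\emph{Case 2: $0$ can be joined to $\partial\bbD\setminus I$ in $\overline\bbD\setminus\eta$.} For large $n$, the origin is on the $\cA$-side. So is $\Omega_n'$, if it is defined, and the step is not good.

\emph{Case 3: $\eta$ separates $0$ from $\partial\bbD$.} Then the argument has no continuous branch on the trace of $\eta$. So there are times $s<s'$ such that $\eta[s,s']$ is a closed loop with nonzero winding number around $0$. Its base point $p$ lies in $\bbD\setminus\{0\}$, by (P5). By Koebe's distortion theorem, the segment $S_n$ from $\eta_n(s)$ to $\eta_n(s')$ has length $o(n)$. Moreover, for some random $\delta>0$ and all large $n$, the disk $\Delta_n$ of radius $2\delta n$ around $\phi_n^{-1}(p)$ lies in $\Omega_n\setminus\{0\}$.

Suppose that $n$ is large and the step is good, and let $e$ be an edge shared by $\cC_n'$ and $\cC_n$. The loop $\eta_n[s,s']\cup S_n$ winds around $0$, while $\Omega_n'$ avoids $\eta_n$. Hence one of the segments $\sigma$ that make up $S_n\cap\Omega_n'$ separates $0$ from $e$ in $\Omega_n'$. The ends of $\sigma$ cut $\cC_n'$ into two arcs. One contains $e$, and the other surrounds $0$ together with $\sigma$. So both arcs leave $\Delta_n$, which gives four disjoint black arms.

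By Lemma~\ref{lem:step}(a), next to each end of $\sigma$ starts a path in $K$ that goes to $\cA$. These two white paths do not meet before leaving $\Delta_n$. Otherwise they would form with $\sigma$ a Jordan curve in $\Delta_n$ that crosses $\cC_n'$ exactly twice, and this curve would enclose one of the two arcs.

We have found six disjoint arms, of both colors, from radius $o(n)$ to radius $\delta n$ around a point of $B_{2n}$. For fixed $\eps<\delta_0$, (P2) and a union bound over $O(\eps^{-2})$ centers show that such arms exist between radii $\eps n$ and $\delta_0n$ with probability $O_{\delta_0}(\eps^\beta)$. Letting $n\to\infty$, then $\eps\to0$, then $\delta_0\to0$, we see that the probability of a good step in Case 3 tends to $0$.
\end{proof}

We record one consequence for Section~\ref{sec:ode}. Let $\cC_n$ approximate the circle of radius $n$, and let $t$ be close to $\pi$. After a good step, $\cC_n'$ contains two disjoint black crossings of the left half-disk from $\cI$ to the vertical diameter. By the BK inequality, (P3) and Lemma~\ref{lem:conv},
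\begin{equation}\label{eq:BK}
0\le W_\lambda(t)\le W_0(t)=O\big((\pi-t)^{2/3}\big)\qquad\text{as }t\to\pi .
\end{equation}

\subsection{Derivation of the discrete exponent}\label{subsec:chain}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Since $N(0)\neq0$, Theorem~\ref{thm:expansion} shows that $1-W_0(t)$ is asymptotic to a positive multiple of $t^{1/3}$. Fix a small $t$.

\medskip\noindent\emph{Step 1: a chain of circuits.}
Let $\cC_0$ be a circuit around $0$ within distance $1$ of $\partial B_n$. Let $U_0,U_1,\dots$ be independent uniform angles, independent of the percolation. Given $\cC_k$ with interior $\Omega_k$, let $\psi_k:\Omega_k\to\bbD$ be conformal with $\psi_k(0)=0$ and $\arg\psi_k'(0)=U_k$. Perform a step with the white arc
\[
\cA_k=\{v\in\cC_k:|\arg\psi_k(v)|\le t\}.
\]
If the step is good, set $\cC_{k+1}=\cC_k'$. If it is not good, or if $\cA_k$ or its complement is empty, stop and set $\tau=k$. Put $R_{t,n}=\CR(\Omega_\tau)/\CR(\Omega_0)$.

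Lemma~\ref{lem:conv} holds along every sequence of domains as in (P4). With Lemma~\ref{lem:step}(b) and induction on $k$, it shows that $(\tau,R_{t,n})$ converges in law to a pair $(\tau_t,R_t)$ as $n\to\infty$. Here $\tau_t$ is the number of terms before the first zero in a sequence of independent copies of $X$, and $R_t$ is the product of these terms. Thus
\[
\bbP(\tau_t\ge m)=W_0(t)^m,\qquad
\bbE[R_t^\lambda]=\frac{1-W_0(t)}{1-W_\lambda(t)} .
\]
As $t\to0$, the last ratio has a limit that is continuous at $\lambda=0$, by Theorem~\ref{thm:expansion}. By the continuity theorem for Laplace transforms, $R_t$ converges in law to a variable $R\in(0,1]$ with the stated moments. It remains to prove the tail bounds, and we may take $r$ small.

\medskip\noindent\emph{Step 2: a long chain produces two arms.}
If $R_{t,n}<r$ and $n$ is large, then $\cC_\tau$ has an edge in $B_{2rn}$, by the Schwarz lemma. Consecutive circuits share an edge, so the graph $\cC_0\cup\dots\cup\cC_\tau$ is $2$-connected. Its sites outside $\cC_0$ are black. By Menger's theorem, it contains disjoint paths from the two ends of that edge to $\cC_0$. Hence
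\[
\bbP(R_{t,n}<r)\le\pi_{BB}(2rn,n/2).
\]
Letting $n\to\infty$ and then $t\to0$, we obtain $\bbP(R<r)\le Cr^\xi$ from \eqref{eq:qm}.

\medskip\noindent\emph{Step 3: two arms produce a long chain.}
Let $E$ be the event that there are two disjoint black crossings of $B_{2n}\setminus B_{rn}$ and a black circuit $\Gamma$ around $0$ in $B_{3rn}\setminus B_{2rn}$. By RSW and the Harris inequality, $\bbP(E)\ge c\,\pi_{BB}(rn,2n)$. On $E$, choose the two crossings as a function of the coloring.

Condition on the coloring and on $U_0,\dots,U_{k-1}$. Suppose that $E$ holds, that $\tau\ge k$, and that $\CR(\Omega_k)>12rn$. Then $\Gamma\subset\Omega_k$ by Koebe's theorem, and $\cA_k$ is nonempty if $n$ is large. Followed outwards, the two crossings first meet $\cC_k$ at two sites. Each of these belongs to $\cA_k$ with conditional probability $t/\pi$. If neither does, the step is good by Lemma~\ref{lem:step}(c). So the chain stops at $k$ with conditional probability at most $2t/\pi$. Summing over $k<m$ gives, for large $n$,
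\[
c\,\pi_{BB}(rn,2n)\le\bbP(R_{t,n}\le13r)+\bbP(\tau\ge m)+\frac{2mt}{\pi}.
\]
Let $n\to\infty$ and use \eqref{eq:qm}. Then take $m=\lceil t^{-1/2}\rceil$ and let $t\to0$. Both $W_0(t)^m$ and $mt$ tend to $0$, so $\bbP(R\le13r)\ge cr^\xi$.
\end{proof}

\section{A fourth-order equation from commutation}\label{sec:ode}

Fix $\lambda\ge0$ and write $W=W_\lambda$. Let
\[
\cL=\frac34\,\partial_t^2+\frac12\cot t\;\partial_t-\lambda .
\]

\begin{proposition}\label{prop:ode}
The function $W$ is smooth on $(0,\pi)$, and $f=\cL W$ satisfies
\begin{equation}\label{eq:ode}
\cL f=\frac{f}{\sin^2t}.
\end{equation}
Moreover, $W(t)\to1$ as $t\to0$, and for every $\varphi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq:bc}
\lim_{\eps\to0}\int f(t)\,\varphi(t/\eps)\,dt=0 .
\end{equation}
\end{proposition}

\subsection{Two martingale observables}

We identify points of the circle with angles. Let $\mathcal U=\{(x,z,y):x<z<y<x+2\pi\}$. Take $\eta$ between $x$ and $y$ and $I=(x,y)$, and define $D$ and $J$ as in Section~\ref{subsec:intro-sle}. This is a rotation of the earlier picture, with $t=\pi-(y-x)/2$.

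The set $J$ is empty or an open interval. Indeed, two points of $J$ are joined by a path avoiding $\eta$, and this path separates the arc between them from $x$ and $y$, hence from $\eta$. Therefore $W(t)=F+G$, where
\begin{align*}
F(x,z,y)&=\bbE\big[\CR(D)^\lambda;\ J\cap(x,z]\ne\emptyset\big],\\
G(x,z,y)&=\bbE\big[\CR(D)^\lambda;\ J\cap[z,y)\ne\emptyset,\ z\notin J\big].
\end{align*}
These functions take values in $[0,1]$ and are continuous. To see the continuity, realize all the curves as M\"obius images of a single one. Since $0$ and $z$ are almost surely not on $\eta$, the integrands are almost surely continuous at any given point of $\mathcal U$.

Put $c=\cot\frac{y-x}2$, $p=\cot\frac{z-x}2$ and $q=\cot\frac{z-y}2$, and let
\[
L_x=3\partial_x^2+c\,\partial_y+p\,\partial_z-\lambda,\qquad
L_y=3\partial_y^2-c\,\partial_x+q\,\partial_z-\lambda .
\]

\begin{lemma}\label{lem:bpz}
We have $L_yF=0$ and $L_xG=0$ as distributions on $\mathcal U$.
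\end{lemma}

\begin{proof}
Draw $\eta$ from $y$, and parametrize it so that the radial Loewner maps satisfy $g_s'(0)=e^s$. By (P5) and Loewner's equation, the images under $g_s$ of $x$, $z$ and the tip form a diffusion $Z_s$ with generator $L_y+\lambda$. Let $\sigma$ be its exit time from a compact subset of $\mathcal U$.

Up to time $\sigma$, the arc $[x,z]$ is neither touched nor separated from $0$. The event defining $F$ depends only on which points of this arc can be joined to $0$. It is therefore the same as the corresponding event for the image of the rest of the curve. By the conformal Markov property,
\[
F(Z_0)=\bbE\big[e^{-\lambda(s\wedge\sigma)}F(Z_{s\wedge\sigma})\big]\qquad(s\ge0).
\]

This gives the equation in the usual way. Let $\varphi$ be a test function, and take the compact set to be a neighborhood of its support. Modify the coefficients outside this set so that they are smooth and constant near infinity, and let $P_s$ be the semigroup generated by the modified $L_y$. Extend $F$ by zero. Since $\bbP(\sigma\le s)=o(s)$, we have $P_sF-F=o(s)$ uniformly on the support of $\varphi$. On the other hand, $(P_s^*\varphi-\varphi)/s\to L_y^*\varphi$ in $L^1$. Hence $\int F\,L_y^*\varphi=0$.

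The event defining $G$ depends only on which points of $[z,y)$ can be joined to $0$. By reversibility we may draw $\eta$ from $x$, and the same argument gives $L_xG=0$.
\end{proof}

\subsection{Elimination of the third point}

Let $V=1+c^2=1/\sin^2t$. The following identity is Dub\'edat's commutation relation \cite{Du07}.

\begin{lemma}\label{lem:comm}
We have $(L_y-V)L_x=(L_x-V)L_y$.
\end{lemma}

\begin{proof}
Using $\frac{d}{d\theta}\cot\frac\theta2=-\frac12(1+\cot^2\frac\theta2)$, we compute
\[
L_xL_y-L_yL_x=3V(\partial_y^2-\partial_x^2)-Vc\,(\partial_x+\partial_y)
+\tfrac12\big[(q+c)(1+p^2)-(p-c)(1+q^2)\big]\partial_z .
\]
The addition formula $c(q-p)=1+pq$ shows that the coefficient of $\partial_z$ equals $V(q-p)$. So the right side is $V(L_y-L_x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ode}]
On distributions that depend on $t$ alone, both $L_x$ and $L_y$ act as $\cL$. By Lemma~\ref{lem:bpz},
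\[
f=L_xF=L_yG .
\]
Lemma~\ref{lem:comm} now gives
\[
(\cL-V)f=(L_y-V)L_xF=(L_x-V)L_yF=0 .
\]
So the continuous function $W$ is a distributional solution of a linear ordinary differential equation without singular points in $(0,\pi)$. Hence it is smooth, and \eqref{eq:ode} holds classically.

By rotation invariance, $G$ is a function of $t$ and of the angle $\theta\in(t,2\pi-t)$ from the midpoint of the complement of $I$ to $z$. As $t\to0$, the diameter of $\eta$ tends to $0$ in probability. Hence $W\to1$, and $G\to0$ uniformly for $\theta\in[\frac\pi2,\frac{3\pi}2]$.

In these variables, $\partial_x=\frac12(\partial_t-\partial_\theta)$, $\partial_y=-\frac12(\partial_t+\partial_\theta)$ and $\partial_z=\partial_\theta$. Therefore
\[
f=(L_y-L_x)G=3\,\partial_t\partial_\theta G+\Big(\cot\frac{\theta+t}2-\cot\frac{\theta-t}2-\cot t\Big)\partial_\theta G .
\]
Test this identity against $\varphi(t/\eps)\psi(\theta)$, where $\psi\in C_c^\infty(\frac\pi2,\frac{3\pi}2)$ has integral $1$. The right side becomes the integral of $G$ against a function of size $O(1/\eps)$, supported on a set of area $O(\eps)$. It tends to $0$ because $G$ does. This proves \eqref{eq:bc}.
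\end{proof}

\section{Solution of the equation}\label{sec:solve}

\subsection{Legendre functions}

Let $\nu=\rho/3$, so that $\nu^2=(1-12\lambda)/9$. For $a>-1$ and $t\in(0,\pi)$, define
\[
H_a=\partial_t^2+\nu^2-\frac{a(a+1)}{\sin^2t},\qquad
v_a(t)=(\sin t)^{-a}\int_{-t}^te^{i\nu r}(\cos r-\cos t)^a\,dr .
\]
This is the classical Mehler--Dirichlet integral. It is even in $\nu$, hence entire in $\lambda$. We have
\begin{equation}\label{eq:va}
H_av_a=0,\qquad v_a(t)=c_a\,t^{a+1}\big(1+O(t^2)\big)\quad\text{as }t\to0,
\end{equation}
where $c_a>0$ does not depend on $\lambda$.

To check the equation, note that $k=(\cos r-\cos t)^a$ satisfies
\[
\partial_t^2k-2a\cot t\,\partial_tk-a^2k=\partial_r^2k .
\]
For $a>2$, two integrations by parts give $H_av_a=0$. The substitution $r=ts$ shows that $v_a$ is analytic in $a$, which extends the equation to $a>-1$. It also gives the expansion at $0$.

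Note that $H_{-1/3}=H_{-2/3}$. The points $0$ and $\pi$ are regular singular points. In terms of the distance $d$ to either of them, $H_{-1/3}$ has a basis of solutions asymptotic to $d^{1/3}$ and $d^{2/3}$, and $H_{2/3}$ has one asymptotic to $d^{5/3}$ and $d^{-2/3}$. In particular, the integrals
\[
M_0(\lambda)=\int_0^\pi v_{-1/3}\,v_{2/3}\,dt,\qquad
N_0(\lambda)=\int_0^\pi v_{-2/3}\,v_{2/3}\,dt
\]
converge. They are entire in $\lambda$, since $|v_a|$ is at most $e^{\pi|\nu|}$ times its value for $\nu=0$.

\subsection{An integral formula}

\begin{lemma}\label{lem:int}
We have $N_0=16\pi^2N$.
\end{lemma}

\begin{proof}
The powers of $\sin t$ cancel in the product. Using evenness in $r$ and $r'$, we get
\[
N_0=2\iiint_{-t<r'<r<t<\pi}\cos\big(\nu(r-r')\big)
\Big(\frac{\cos r'-\cos t}{\cos r-\cos t}\Big)^{2/3}dr\,dr'\,dt .
\]
Put $h=\frac{r-r'}2$, $\alpha=\frac{t-r}2$ and $\beta=\pi-\frac{t+r}2$. Then $dr\,dr'\,dt=4\,dh\,d\alpha\,d\beta$, the region becomes $0<\alpha<\beta<\pi-h$ with $h>0$, and
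\[
\frac{\cos r'-\cos t}{\cos r-\cos t}=\frac{\sin(\alpha+h)}{\sin\alpha}\cdot\frac{\sin(\beta+h)}{\sin\beta}.
\]
By symmetry in $\alpha$ and $\beta$, we have $N_0=4\int_0^\pi\cos(2\nu h)\,Q(h)^2\,dh$, where
\begin{equation}\label{eq:Q}
Q(h)=\int_0^{\pi-h}\Big(\frac{\sin(\alpha+h)}{\sin\alpha}\Big)^{2/3}d\alpha
=\int_0^\infty\frac{s^{2/3}\sin h}{s^2-2s\cos h+1}\,ds
=\frac{2\pi}{\sqrt3}\sin\frac{2(\pi-h)}3 .
\end{equation}
Here we substituted $s=\sin(\alpha+h)/\sin\alpha$ and evaluated the resulting integral by residues. Finally,
\[
N_0=\frac{16\pi^2}3\int_0^\pi\cos(2\nu h)\sin^2\frac{2(\pi-h)}3\,dh
=\frac{16\pi^2}3\cdot\frac{\sin(2\pi\nu)+\frac{3\sqrt3}4\nu}{\nu\,(4-9\nu^2)}
=16\pi^2N .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:expansion}}

Fix $\lambda\ge0$, and put $u=(\sin t)^{1/3}\,W$ and $\tilde f=\frac43(\sin t)^{1/3}f$. The equations $\cL W=f$ and \eqref{eq:ode} become
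\[
H_{-1/3}\,u=\tilde f,\qquad H_{2/3}\,\tilde f=0 .
\]
If $\tilde f$ were asymptotic to a nonzero multiple of $t^{-2/3}$ at $0$, then $f$ would be asymptotic to a nonzero multiple of $1/t$. This is excluded by \eqref{eq:bc}. So $\tilde f$ is a multiple of $v_{2/3}$.

The functions $v_{-2/3}$ and $v_{-1/3}$ form a basis of solutions for $H_{-1/3}$. By variation of constants, there is a constant $b$ such that
\[
u_0(t)=b\,v_{-2/3}(t)\int_t^\pi v_{-1/3}\,v_{2/3}\;-\;b\,v_{-1/3}(t)\int_t^\pi v_{-2/3}\,v_{2/3}
\]
solves $H_{-1/3}\,u_0=\tilde f$. As $t\to\pi$, both integrands are $O((\pi-t)^{-1/3})$, so $u_0=O(\pi-t)$. By \eqref{eq:BK}, also $u=O(\pi-t)$. Thus $u-u_0$ is a solution of the homogeneous equation that is $o((\pi-t)^{2/3})$, and it must vanish.

We now let $t\to0$ in $u=u_0$ and divide by $(\sin t)^{1/3}$. By \eqref{eq:va},
\[
W(t)=b\,c_{-2/3}\,M_0(\lambda)-b\,c_{-1/3}\,N_0(\lambda)\,t^{1/3}+O(t^2).
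\]
Since $W(t)\to1$, we have $b\,c_{-2/3}\,M_0(\lambda)=1$. In particular $M_0(\lambda)\neq0$. By Lemma~\ref{lem:int}, the theorem holds with
\[
M=\frac{c_{-2/3}}{16\pi^2\,c_{-1/3}}\,M_0 .
\]
This completes the proof of Theorem~\ref{thm:expansion}, and hence of Theorem~\ref{thm:main}.\qed

\end{document}
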